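\documentclass[12pt,twoside,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Small Hankel operators on doubling Fock spaces]{Small Hankel operators and two-term factorization on doubling Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the bounded, compact and Schatten class Hankel forms and small Hankel operators on the Fock spaces of an arbitrary subharmonic weight on $\C$ with doubling Laplacian. This answers a conjecture of Cascante, F\`abrega, Pascuas and Pel\'aez. The main step is a factorization theorem: if $0<p,q\le\infty$ and $1/r=1/p+1/q$, every function in $F^r_{2\phi}$ equals $f_1g_1+f_2g_2$ with $f_j\in F^p_\phi$ and $g_j\in F^q_\phi$. One product is not enough, even for the Gaussian weight.
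\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be a \emph{doubling weight}, that is, a subharmonic function on $\C$ whose Laplacian is a nonzero doubling measure. Let $\rho=\rho_\phi$ be the radius defined by $\Delta\phi(D(z,\rho(z)))=1$, so that $\rho^{-2}$ is a regularization of $\Delta\phi$. We write $\W$ for the class of doubling weights $\chi$ with $\rho_\chi\simeq\rho$. It is closed under sums and positive multiples. Put
\[
\delta(z,w):=1+\frac{|z-w|}{\min(\rho(z),\rho(w))}.
\]
A \emph{flat weight} of order $N$ is a function $u:\C\to(0,\infty)$ with $u(z)\le\delta(z,w)^Nu(w)$ for all $z,w$. The name comes from \cite{MMO}. The real powers of $\rho$ and of $1+|z|$ are examples.

Let $\nu$ be the Lebesgue measure. For $\chi\in\W$, $u$ flat and $0<p\le\infty$, the Fock space $F^p_{\chi,u}$ consists of the entire functions $f$ with
\[
\|f\|_{F^p_{\chi,u}}:=\|fue^{-\chi}\|_{L^p(\nu)}<\infty.
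\]
We omit $u$ when $u=1$. The little space $\ff^\infty_{\chi,u}$ is defined by $fue^{-\chi}\to0$ at infinity, and we set $\ff^p_{\chi,u}:=F^p_{\chi,u}$ for $p<\infty$. The inner product of $F^2_\chi$ is
\[
\langle f,g\rangle_\chi:=\int_\C f\,\overline g\,e^{-2\chi}\,d\nu,
\]
and $P_\chi$ is the corresponding Bergman projection. Finally, $E_\chi$ (respectively $H_\chi$) is the space of entire $f$ such that $|f|e^{-\chi}=O((1+|z|)^{N})$ for every (respectively some) real $N$.

Our purpose is to study the small Hankel operators $\hh_\beta f:=\overline{P_\phi(\beta\overline f)}$ and the related bilinear forms on these spaces.

For $\phi=\frac\alpha2|z|^2$ the theory is due to Janson, Peetre and Rochberg \cite{JPR}, and operators between spaces with different exponents were treated by Wang and Hu \cite{WH}. Cascante, F\`abrega, Pascuas and Pel\'aez \cite{CFPP} considered $\phi=\frac\alpha2|z|^{2\ell}$ with $\ell$ a positive integer and $\beta$ entire. Their main theorem says that $\hh_\beta$ is bounded on $\ff^p_\phi$, $1\le p\le\infty$, exactly when $\beta\in F^\infty_{\phi/2}$. They also described the compact and the Hilbert--Schmidt operators, obtained a weak factorization of $F^1_{2\phi}$ by infinite sums of products, and conjectured that analogous results hold for all doubling weights. The closest later work is by Cascante, F\`abrega and Pascuas \cite{CFP}. It covers the weights $\frac\alpha2|z|^{2\ell}$ on $\C^n$ for real $\ell\ge1$, with powers of $1+|z|$ as flat weights, conjugate exponents, and Schatten exponents at least $1$. A vector-valued version for power weights is in \cite{BH}.

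The proofs in \cite{CFPP,CFP} decompose the Bergman kernel by means of its expression through Mittag-Leffler functions. It is noted in \cite{CFP} that no way was apparent to obtain such a decomposition from the size estimates available for general weights. We show how to do this in the plane; several variables are not considered here.

We fix $\psi\in\W$, flat weights $u,v$ and exponents $0<p,q\le\infty$, and we put
\[
\Phi:=\phi+\psi,\qquad \omega:=uv,\qquad \frac1r:=\frac1p+\frac1q .
\]
A bilinear form $\Lambda$ is a \emph{Hankel form} if $\Lambda(zf,g)=\Lambda(f,zg)$ for $f\in E_\phi$, $g\in E_\psi$. Each $b\in H_\Phi$ defines the Hankel form
\[
\Lambda_b(f,g):=\langle fg,b\rangle_\Phi\qquad(f\in E_\phi,\ g\in E_\psi).
\]
The relevant space of symbols is
\[
B^r_{\Phi,\omega}:=
\begin{cases}
F^{r'}_{\Phi,1/\omega},&\text{if }1<r\le\infty,\\[2pt]
F^\infty_{\Phi,\rho^{2-2/r}/\omega},&\text{if }0<r\le1.
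\end{cases}
\]

\begin{thm}\label{thm:bounded}
\begin{enumerate}
\item Let $b\in H_\Phi$. Then $\Lambda_b$ extends to a bounded form on $\ff^p_{\phi,u}\times\ff^q_{\psi,v}$ if and only if $b\in B^r_{\Phi,\omega}$, and $\|\Lambda_b\|\simeq\|b\|_{B^r_{\Phi,\omega}}$.
\item Every bounded Hankel form on $\ff^p_{\phi,u}\times\ff^q_{\psi,v}$ is $\Lambda_b$ for a unique $b\in B^r_{\Phi,\omega}$.
\end{enumerate}
\end{thm}

Weak factorization is often deduced from a theorem of this kind by duality. We go in the opposite direction, and obtain sums with only two terms.

\begin{thm}\label{thm:factor}
Every $h\in F^r_{\Phi,\omega}$ can be written as $h=f_1g_1+f_2g_2$, where $f_j\in F^p_{\phi,u}$, $g_j\in F^q_{\psi,v}$ and
\[
\|f_1\|_{F^p_{\phi,u}}\|g_1\|_{F^q_{\psi,v}}+\|f_2\|_{F^p_{\phi,u}}\|g_2\|_{F^q_{\psi,v}}\simeq\|h\|_{F^r_{\Phi,\omega}}.
\]
\end{thm}

For finite $p,q$ the hypothesis $\rho_\psi\simeq\rho_\phi$ is necessary (Remark \ref{rem:necessary}).

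We call a form $\Lambda$ compact, or a member of the Schatten class $\Sc_s$, when the operator $f\mapsto\Lambda(f,\cdot)$ from $\ff^p_{\phi,u}$ to $(\ff^q_{\psi,v})^*$ has that property.

\begin{thm}\label{thm:compact}
Let $b\in B^r_{\Phi,\omega}$.
\begin{enumerate}
\item If $r>1$, then $\Lambda_b$ is compact. If $r\le1$, it is compact if and only if $b\in\ff^\infty_{\Phi,\rho^{2-2/r}/\omega}$.
\item If $p=q=2$ and $0<s<\infty$, then, with infinite values allowed,
\[
\|\Lambda_b\|_{\Sc_s}^s\simeq\int_\C\Bigl(\frac{|b|e^{-\Phi}}{\omega}\Bigr)^s\frac{d\nu}{\rho^2}.
\]
\end{enumerate}
\end{thm}

We apply these theorems to $\hh_\beta$ in two situations.
\begin{itemize}
\item[(a)] $\beta$ is measurable with polynomial growth. Then $\hh_\beta$ is defined on $E_\phi$, and we put $b:=P_{2\phi}(\beta e^{2\phi})$.
\item[(b)] $\phi$ is radial and $\beta=\sum\beta_nz^n$ is entire. Then $\hh_\beta$ is defined on the polynomials, integrating term by term if necessary, and $b$ is the power series
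\begin{equation}\label{eq:symbol}
b(z):=\sum_{n\ge0}\frac{\|z^n\|^2_{F^2_\phi}}{\|z^n\|^2_{F^2_{2\phi}}}\,\beta_nz^n .
\end{equation}
\end{itemize}

\begin{cor}\label{cor:operators}
Let $0<p\le\infty$ and $1\le q\le\infty$. In both situations, $\hh_\beta$ is bounded from $\ff^p_\phi$ to $\overline{\ff^q_\phi}$ if and only if $b$ is entire and
\[
be^{-2\phi}\rho^{\frac2q-\frac2p}\in L^\infty\quad(p\le q),\qquad
be^{-2\phi}\in L^t(\nu),\ \ \tfrac1t=\tfrac1q-\tfrac1p\quad(q<p).
\]
If $p\le q$, it is compact exactly when the first function tends to $0$ at infinity. If $q<p$, it is compact whenever it is bounded. For $p=q=2$ and $0<s<\infty$, $\hh_\beta\in\Sc_s$ if and only if $be^{-2\phi}\in L^s(\rho^{-2}\nu)$. The corresponding norms are equivalent.
\end{cor}

The weight $\phi=\frac\alpha2|z|^{2\ell}$ is doubling for every real $\ell>0$, with $\rho\simeq(1+|z|)^{1-\ell}$. For it, \eqref{eq:symbol} gives
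\[
b(z)e^{-2\phi(z)}=2^{1/\ell}\beta(w)e^{-\phi(w)/2},\qquad w=2^{1/\ell}z .
\]
So the theorems of \cite{CFPP} on Hankel operators correspond to integer $\ell$, $p=q\ge1$ and $s=2$.

The conjecture in \cite{CFPP} does not specify the conditions on the symbol. Its most literal reading, with $\beta\in F^\infty_{\phi/2}$, is false. In fact no growth condition on $\beta$ itself can work in general, which explains the passage to $b$.

\begin{prop}\label{prop:growth}
There is a radial weight $\phi$ with $\Delta\phi\simeq1$ for which the set of entire $\beta$ with $\hh_\beta$ bounded on $F^2_\phi$ differs from $\{\beta\text{ entire}:\sup|\beta|/W<\infty\}$ for every continuous $W:\C\to(0,\infty)$.
\end{prop}

In the Bergman spaces of the disc a single product suffices, by a theorem of Horowitz \cite{Hor}. Our last result shows that the classical Fock spaces behave differently, so the number of terms in Theorem \ref{thm:factor} is optimal.

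\begin{thm}\label{thm:one}
Let $\phi=\frac\alpha2|z|^2$ and $0<p,q\le\infty$. The functions in $\ff^r_{2\phi}$ of the form $fg$, with $f\in F^p_\phi$ and $g\in F^q_\phi$, make up a set of the first category in $\ff^r_{2\phi}$.
\end{thm}

The idea behind Theorem \ref{thm:factor} is that the quadratic map $(f_1,g_1,f_2,g_2)\mapsto f_1g_1+f_2g_2$ vanishes at every point $(a_1c_1,\,a_2c_2,\,a_1c_2,\,-a_2c_1)$. We choose $a_j,c_j$ so that three corona-type problems are solvable, and this makes the differential at that point surjective. The range of the map then contains a neighbourhood of $0$, and by homogeneity it is the whole space.

Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:factor}, \ref{thm:bounded} and \ref{thm:compact} are proved in Sections \ref{sec:factor}, \ref{sec:bounded} and \ref{sec:compact}. Section \ref{sec:operators} deals with Corollary \ref{cor:operators} and Proposition \ref{prop:growth}, and Section \ref{sec:one} with Theorem \ref{thm:one}.

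\subsection{Notations}
As usual, $r'$ is the exponent conjugate to $r$, $A\lesssim B$ stands for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Constants may depend on the doubling weights and on the exponents. In the statements of Sections \ref{sec:prelim} and \ref{sec:factor} and in Theorem \ref{thm:factor}, \emph{they depend on flat weights only through an upper bound for their orders}. We put $d\sigma:=\rho^{-2}d\nu$ and $D_z:=D(z,\rho(z)/2)$, and $tD_z$ is the concentric disc with $t$ times the radius. When $\chi$ and $u$ are clear from the context, $[f]:=|f|ue^{-\chi}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling weights and the Bergman kernel}
Let $\chi$ be a doubling weight and let $K_w^\chi(z)=K(z,w)$ be the reproducing kernel of $F^2_\chi$. We use three known results.
\begin{itemize}
\item[(F1)] (\cite[Lemma 2.1]{Chr}, \cite[\S2.1]{MMO}) The function $\rho_\chi$ is $1$-Lipschitz and $1/\rho_\chi$ has polynomial growth. There is $\gamma>0$ such that
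\[
t^\gamma\lesssim\frac{\Delta\chi(D(z,tR))}{\Delta\chi(D(z,R))}\lesssim t^{1/\gamma}\qquad(z\in\C,\ R>0,\ t\ge1).
\]
\item[(F2)] (\cite[Theorem 14]{MMO}) There is a smooth doubling weight $\tilde\chi$ with $\chi-\tilde\chi$ bounded and $\Delta\tilde\chi\simeq\rho_{\tilde\chi}^{-2}\simeq\rho_\chi^{-2}$.
\item[(F3)] (\cite[Theorem 1.1 and \S2]{MO}) We have $K(z,z)\simeq e^{2\chi(z)}\rho_\chi(z)^{-2}$ and, for some $\e>0$,
\[
|K(z,w)|\lesssim\frac{e^{\chi(z)+\chi(w)}}{\rho_\chi(z)\rho_\chi(w)}\exp\Bigl(-\Bigl(\frac{|z-w|}{\rho_\chi(z)}\Bigr)^\e\Bigr).
\]
\end{itemize}
The rest of this section consists of standard consequences. We include proofs because we need all positive exponents and uniformity in the flat weights.

By (F1), a doubling weight $\chi$ is in $\W$ if and only if $\Delta\chi(D(z,\rho(z)))\simeq1$. This gives the stability properties of $\W$. Since $\rho$ is $1$-Lipschitz,
\[
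1+\frac{|z-w|}{\rho(z)}\le\Bigl(1+\frac{|z-\zeta|}{\rho(z)}\Bigr)\Bigl(1+\frac{|\zeta-w|}{\rho(\zeta)}\Bigr),
\]
and we obtain
\begin{equation}\label{eq:delta}
\delta(z,w)\le\delta(z,\zeta)\delta(\zeta,w),\qquad \rho(z)\le\delta(z,w)\rho(w).
\end{equation}
The second inequality and polar coordinates about $z$ yield
\begin{equation}\label{eq:int}
\int_\C\frac{d\nu(w)}{\delta(z,w)^3}\lesssim\rho(z)^2,\qquad
\int_\C\Bigl(1+\frac{\rho(w)}{|z-w|}\Bigr)\frac{d\sigma(w)}{\delta(z,w)^5}\lesssim1 .
\end{equation}

By \eqref{eq:delta}, $\rho$ and $\delta(z,\cdot)$ are flat of order $1$. Products and real powers of flat weights are flat, and flat weights have polynomial growth. As $\rho\lesssim1+|z|$, the weights
\[
\kappa_R(z):=\max\bigl(1,(1+|z|)/R\bigr)\qquad(R\ge1)
\]
are flat, with order independent of $R$. We write $\kappa:=\kappa_1=1+|z|$.

For the rest of the section let $\chi\in\W$ and let $u$ be flat. By (F3) and the symmetry of $|K|$, for every $N$,
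\begin{equation}\label{eq:kernel}
[K_z](w)\lesssim e^{\chi(z)}u(z)\rho(z)^{-2}\,\delta(z,w)^{-N}.
\end{equation}
In particular $K_z\in E_\chi$.

We have $\delta(z,\cdot)\le2$ on $D_z$. The Green potential of $\Delta\tilde\chi$ in $D_z$ is uniformly bounded, so there is a holomorphic $\Psi_z$ on $D_z$ with $|\chi-\Re\Psi_z|\lesssim1$. The \emph{local model} at $z$ of an entire function $f$ is
\[
\tilde f_z(\zeta):=u(z)\,(fe^{-\Psi_z})\bigl(z+\tfrac12\rho(z)\zeta\bigr)\qquad(|\zeta|<1).
\]
It is holomorphic, and
\begin{equation}\label{eq:model}
|\tilde f_z(\zeta)|\simeq[f]\bigl(z+\tfrac12\rho(z)\zeta\bigr).
\end{equation}

A set $Z$ is \emph{relatively separated} if the number of its points in $\frac12D_z$ is bounded uniformly in $z$. Since $w\in\frac14D_\lambda$ implies $\lambda\in\frac12D_w$, the discs $\frac14D_\lambda$, $\lambda\in Z$, then have bounded overlap. Hence, for flat $m$,
\begin{equation}\label{eq:sum}
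\sum_{\lambda\in Z}m(\lambda)\lesssim\int_\C m\,d\sigma,\qquad\text{and so}\qquad\sum_{\lambda\in Z}\delta(z,\lambda)^{-5}\lesssim1 .
\end{equation}
We fix a maximal set $\Gamma$ with $\delta(\lambda,\mu)\ge9/8$ for distinct $\lambda,\mu\in\Gamma$. It is relatively separated, it meets every disc $\frac14D_z$, and the discs $\frac14D_\lambda$, $\lambda\in\Gamma$, cover $\C$.

\subsection{Properties of the Fock spaces}
For $F\ge0$ let
\[
M_NF(z):=\sup_{\zeta\in\C}F(\zeta)\,\delta(z,\zeta)^{-N}.
\]
This function majorizes $F$. By \eqref{eq:delta}, it is flat of order $N$ unless it is identically $0$ or $\infty$.

\begin{lem}\label{lem:max}
Let $f$ be entire and $0<p<\infty$. Then $[f](z)^p\lesssim\int_{D_z}[f]^p\,d\sigma$, and so $[f]\lesssim\rho^{-2/p}\|f\|_{F^p_{\chi,u}}$. If $Np\ge5$, then $\|M_N[f]\|\lesssim\|[f]\|$, both in $L^p(\nu)$ and in $L^p(\sigma)$.
\end{lem}

\begin{proof}
The first estimate is the sub-mean value inequality for $|\tilde f_z|^p$. It implies $M_N[f](z)^p\lesssim\int[f](w)^p\delta(z,w)^{-5}d\sigma(w)$. Integrate in $z$ and use \eqref{eq:int}.
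\end{proof}

The next solution operator for $\db$ is a variant of those in \cite{MMO,MO}.

\begin{lem}\label{lem:dbar}
If $g$ is measurable and $[g]$ has polynomial growth, the continuous function
\[
T_\chi g(z):=\frac1\pi\int_\C\frac{K(z,\zeta)}{K(\zeta,\zeta)}\,\frac{g(\zeta)}{z-\zeta}\,d\nu(\zeta)
\]
satisfies $\db T_\chi g=g$ in the sense of distributions, and $[T_\chi g]\lesssim M_N(\rho[g])$ for each $N\ge0$.
\end{lem}

\begin{proof}
By (F3) and \eqref{eq:kernel},
\[
[T_\chi g](z)\lesssim\int_\C\frac{[g](\zeta)}{|z-\zeta|}\,\delta(z,\zeta)^{-N-5}\,d\nu(\zeta),
\]
and \eqref{eq:int} gives the estimate. The equation holds because $K(\cdot,\zeta)/K(\zeta,\zeta)$ is entire and equals $1$ at $\zeta$.
\end{proof}

\begin{lem}\label{lem:dense}
The space $E_\chi$ is dense in $\ff^p_{\chi,u}$ for $0<p\le\infty$, and $f(z)=\langle f,K_z\rangle_\chi$ for all $f\in H_\chi$.
\end{lem}

\begin{proof}
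For $R\ge1$ take a smooth $0\le\eta_R\le1$, equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge2R$, with $|\nabla\eta_R|\lesssim1/R$. Then $\rho|\nabla\eta_R|\lesssim1$. Given $f\in\ff^p_{\chi,u}$, Lemma \ref{lem:dbar} shows that $f_R:=\eta_Rf-T_\chi(f\db\eta_R)$ belongs to $E_\chi$ and that
\[
[f-f_R]\lesssim M_N\bigl([f]\,1_{\{|\zeta|\ge R\}}\bigr).
\]
For large $N$ the right side tends to $0$ in $L^p(\nu)$ as $R\to\infty$. This is clear for $p=\infty$, and follows from Lemma \ref{lem:max} and dominated convergence for $p<\infty$.

Any $f\in H_\chi$ lies in some $\ff^\infty_{\chi,\kappa^{-N}}$. Both sides of the reproducing formula are continuous on this space, and they agree on $E_\chi$.
\end{proof}

\subsection{Duality}
Let $\omega$ be flat and $0<r\le\infty$. We use the norm of $B^r_{\chi,\omega}$ also for measurable functions $b$. For entire $h$,
\begin{equation}\label{eq:holder}
\int_\C|hb|\,e^{-2\chi}\,d\nu\lesssim\|h\|_{F^r_{\chi,\omega}}\|b\|_{B^r_{\chi,\omega}}.
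\end{equation}
For $r\ge1$ this is H\"older's inequality. For $r<1$, write $[h]\rho^{2/r-2}=[h]^r([h]\rho^{2/r})^{1-r}$ and apply Lemma \ref{lem:max}.

\begin{lem}\label{lem:dual}
\begin{enumerate}
\item For $b\in H_\chi$,
\[
\|b\|_{B^r_{\chi,\omega}}\simeq\sup\{|\langle h,b\rangle_\chi|:h\in E_\chi,\ \|h\|_{F^r_{\chi,\omega}}\le1\}.
\]
\item If $L\in(\ff^r_{\chi,\omega})^*$, then $b(z):=\overline{L(K_z)}$ belongs to $B^r_{\chi,\omega}$ and
\begin{equation}\label{eq:rep}
L(h)=\int_\C h(z)\,L(K_z)\,e^{-2\chi(z)}\,d\nu(z)\qquad(h\in\ff^r_{\chi,\omega}).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) One inequality is \eqref{eq:holder}. For $r\le1$ the other follows by testing on $K_z$, because \eqref{eq:kernel} gives
\begin{equation}\label{eq:kernelnorm}
\|K_z\|_{F^r_{\chi,\omega}}\lesssim e^{\chi(z)}\omega(z)\rho(z)^{2/r-2}.
\end{equation}
Let $r>1$. By \eqref{eq:int}, \eqref{eq:kernel} and Schur's test, $P_\chi$ is bounded for the norm $\|g\omega e^{-\chi}\|_{L^r(\nu)}$. If $g$ is bounded with compact support, then $P_\chi g\in E_\chi$, and $\langle g,b\rangle_\chi=\langle P_\chi g,b\rangle_\chi$ by Lemma \ref{lem:dense} and Fubini's theorem. Now use the converse of H\"older's inequality.

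(2) For large $N$ the Banach space $X=\ff^\infty_{\chi,\kappa^N}$ embeds continuously in $\ff^r_{\chi,\omega}$. By \eqref{eq:kernel}, $z\mapsto K_z$ is continuous into $X$, and $\|K_z\|_Xe^{-\chi(z)}$ has polynomial growth. Point evaluations separate $X$, so this map is antiholomorphic, and for $h\in E_\chi$ the identity $h=\int h(z)K_ze^{-2\chi(z)}d\nu(z)$ holds as a Bochner integral in $X$. Thus $b\in H_\chi$ and \eqref{eq:rep} holds on $E_\chi$. Part (1), \eqref{eq:holder} and density finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:factor}}\label{sec:factor}

A \emph{majorant} is a function $W=e^\chi m$ with $\chi\in\W$ and $m$ flat. Products of majorants are majorants. We write $A(W):=F^\infty_{\chi,1/m}$, with norm $\sup|f|/W$. Cauchy's estimate for the local models gives the following fact: given $c,C>0$ there are $c'>0$ and $0<\eta<1$ such that
\begin{equation}\label{eq:spread}
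\|f\|_{A(W)}\le C,\quad|f(w)|\ge cW(w)\quad\Longrightarrow\quad|f|\ge c'W\ \text{ on }\eta D_w .
\end{equation}

\subsection{Corona data of prescribed size}
The choice of signs in the next proof is Bang's argument for the plank problem \cite{Bang}. See \cite{Naz} for an earlier use of it in function theory.

\begin{lem}\label{lem:bang}
Let $W$ be a majorant and let $Z$ be relatively separated. There is an entire $f$ with $|f|\lesssim W$ on $\C$ and $|f|\ge W$ on $Z$. The constant depends on $Z$ only through the bound in the definition of relative separation.
\end{lem}

\begin{proof}
By Montel's theorem we may assume that $Z$ is finite. Let $W=e^\chi m$ and $x_\lambda:=W(\lambda)K_\lambda/K(\lambda,\lambda)$. Choose signs $\e_\lambda=\pm1$ that maximize the $F^2_\chi$ norm of $f:=\sum_{\lambda\in Z}\e_\lambda x_\lambda$. By (F3) and \eqref{eq:kernel}, $|x_\lambda|\lesssim W\delta(\cdot,\lambda)^{-5}$, so $|f|\lesssim W$ by \eqref{eq:sum}. Expanding $\|f-2\e_\lambda x_\lambda\|^2\le\|f\|^2$ we get $|\langle f,x_\lambda\rangle_\chi|\ge\|x_\lambda\|^2$. This is the inequality $|f(\lambda)|\ge W(\lambda)$.
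\end{proof}

\begin{lem}\label{lem:pair}
For any majorants $W_1,W_2$ there are entire functions $a_1,a_2$ with
\[
\frac{|a_1|}{W_1}+\frac{|a_2|}{W_2}\simeq1\quad\text{on }\C .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:bang} to $W_1$ and $\Gamma$ to get $a_1$. As $\Gamma$ meets every $\frac14D_z$, all local models of $a_1$ belong to a family
\[
\Bigl\{a\text{ holomorphic in }|\zeta|<1:\ |a|\le C,\ \max_{|\zeta|\le1/4}|a|\ge1/C\Bigr\}.
\]
This family is compact and does not contain $0$. By Hurwitz's theorem, its members have a bounded number of zeros in $|\zeta|\le1/2$. For the same reason, for each $\eta>0$, $|a(0)|$ is bounded below over the members without zeros in $|\zeta|<\eta/2$.

Thus the zero set $Z$ of $a_1$ is relatively separated. Apply Lemma \ref{lem:bang} to $W_2$ and $Z$ to get $a_2$. By \eqref{eq:spread}, there is $\eta$ such that $|a_2|\gtrsim W_2$ on $\eta D_\lambda$ for all $\lambda\in Z$. Now let $z\in\C$. If $\frac\eta2D_z$ contains some $\lambda\in Z$, then $z\in\eta D_\lambda$ and $|a_2(z)|\gtrsim W_2(z)$. Otherwise $|a_1(z)|\gtrsim W_1(z)$.
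\end{proof}

We divide by such a pair with H\"ormander's $\db$ method \cite{Hoe}.

\begin{lem}\label{lem:division}
Let $W_0,W_1,W_2$ be majorants and let $a_1,a_2$ be as in Lemma \ref{lem:pair}. There are linear maps $h\mapsto h_1$ and $h\mapsto h_2$ from $A(W_0W_1W_2)$ to $A(W_0W_2)$ and $A(W_0W_1)$ respectively, of norm $\lesssim1$, such that $h=a_1h_1+a_2h_2$.
\end{lem}

\begin{proof}
Choose $c>0$ so that $|a_2|\ge cW_2$ outside $S:=\{|a_1|\ge cW_1\}$. With $\eta$ given by \eqref{eq:spread} for $a_1$, put
\[
\theta(z):=\max\Bigl(0,\,1-\frac{4\operatorname{dist}(z,S)}{\eta\rho(z)}\Bigr).
\]
Then $|a_1|\gtrsim W_1$ where $\theta>0$, and $|a_2|\gtrsim W_2$ where $\theta<1$. The function $\theta$ is locally Lipschitz, $|\nabla\theta|\lesssim1/\rho$, and $\nabla\theta=0$ almost everywhere outside $\{0<\theta<1\}$. Hence $g:=h\,\db\theta/(a_1a_2)$ satisfies $\rho|g|\lesssim\|h\|W_0$. If $W_0=e^\chi m$, Lemma \ref{lem:dbar} gives $|T_\chi g|\lesssim\|h\|W_0$. The functions
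\[
h_1:=\frac{h\theta}{a_1}-a_2\,T_\chi g,\qquad h_2:=\frac{h(1-\theta)}{a_2}+a_1\,T_\chi g
\]
are annihilated by $\db$, so they are entire, and they have the stated properties.
\end{proof}

\subsection{The factorization}

\begin{prop}\label{prop:pointwise}
Let $m_1,m_2$ be flat. Every entire $h$ with $|h|\le e^\Phi m_1m_2$ equals $f_1g_1+f_2g_2$ for some entire functions with $|f_j|\lesssim e^\phi m_1$ and $|g_j|\lesssim e^\psi m_2$.
\end{prop}

\begin{proof}
By (F2) we may assume that $\Delta\phi\simeq\Delta\psi\simeq\rho^{-2}$. For a small $\e>0$ the weights $\e\phi$, $\phi-\e\phi$ and $\psi-\e\phi$ are then in $\W$. So
\[
W:=e^{\e\phi},\qquad U:=e^{\phi-\e\phi}m_1,\qquad V:=e^{\psi-\e\phi}m_2
\]
are majorants. We have to factor the unit ball of $X:=A(UVW^2)$ with $f_j\in A(UW)$ and $g_j\in A(VW)$. Lemma \ref{lem:pair} provides entire functions with
\[
\frac{|a_1|}U+\frac{|a_2|}V\simeq1,\qquad\frac{|c_1|}W+\frac{|c_2|}W\simeq1 .
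\]

Let $k\in X$. Lemma \ref{lem:division} with $W_0=W^2$ gives $k=a_1k_1+a_2k_2$, where $k_1\in A(VW^2)$ and $k_2\in A(UW^2)$. Divide $k_1$ and $k_2$ by the pair $c_1,c_2$, taking $W_0=V$ and $W_0=U$ respectively. We obtain
\[
k=a_1(c_1y_1+c_2y_2)+a_2(c_2x_1-c_1x_2),
\]
where $x_j\in A(UW)$ and $y_j\in A(VW)$ depend linearly on $k$ and have norms at most $M\|k\|_X$, with $M\simeq1$. Put
\[
f_1:=a_1c_1+x_1,\quad g_1:=a_2c_2+y_1,\quad f_2:=a_1c_2+x_2,\quad g_2:=-a_2c_1+y_2 .
\]
The two terms $\pm a_1a_2c_1c_2$ cancel, and therefore
\[
f_1g_1+f_2g_2=k+Q(k),\qquad Q(k):=x_1y_1+x_2y_2 .
\]

Let $R:=1/(8M^2)$. On the ball $\|k\|_X\le R$ we have $\|Q(k)\|_X\le R/4$, and $Q$ is Lipschitz with constant $4M^2R=1/2$. If $\|h\|_X\le1$, the map $k\mapsto\frac R2h-Q(k)$ is thus a contraction of that ball. Its fixed point gives $f_1g_1+f_2g_2=\frac R2h$, with all four factors of norm $\lesssim1$. It remains to multiply $f_1$ and $f_2$ by $2/R$.
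\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Let $\|h\|_{F^r_{\Phi,\omega}}=1$. If $r=\infty$, apply Proposition \ref{prop:pointwise} with $m_1=1/u$ and $m_2=1/v$. If $r<\infty$, let $m:=M_{5/r}(|h|\omega e^{-\Phi})$. This weight is flat of order $5/r$, whatever $h$ is, and $\|m\|_{L^r(\nu)}\lesssim1$ by Lemma \ref{lem:max}. Apply the proposition with $m_1=m^{r/p}/u$ and $m_2=m^{r/q}/v$. In both cases $\|f_j\|_{F^p_{\phi,u}}\lesssim1$ and $\|g_j\|_{F^q_{\psi,v}}\lesssim1$. The reverse estimate is H\"older's inequality.
\end{proof}

\begin{rem}\label{rem:necessary}
Let $\psi$ be an arbitrary doubling weight, $u=v=1$ and $p,q<\infty$. Suppose that every $h\in F^r_\Phi$ is a possibly infinite sum $\sum f_jg_j$ with $\sum\|f_j\|_{F^p_\phi}\|g_j\|_{F^q_\psi}\lesssim\|h\|_{F^r_\Phi}$. Take $h=K^\Phi_z$ and evaluate at $z$. By (F3), \eqref{eq:kernelnorm} and Lemma \ref{lem:max}, each used with the radius of the weight concerned, $(\rho_\phi/\rho_\Phi)^{2/p}(\rho_\psi/\rho_\Phi)^{2/q}\lesssim1$. Both quotients are at least $1$, so $\rho_\phi\simeq\rho_\psi$.
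\end{rem}

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

\subsection{Proof of the sufficiency}
By \eqref{eq:holder} and H\"older's inequality,
\begin{equation}\label{eq:suff}
\int_\C|fgb|\,e^{-2\Phi}d\nu\lesssim\|b\|_{B^r_{\Phi,\omega}}\|f\|_{F^p_{\phi,u}}\|g\|_{F^q_{\psi,v}}
\end{equation}
for all entire $f,g$ and all measurable $b$.

\subsection{Proof of the necessity}
Let $b\in H_\Phi$ and suppose that $\Lambda_b$ is bounded. Choose $N\ge0$ with $b\in B^r_{\Phi,\omega\kappa^{2N}}$. By \eqref{eq:suff} and Lemma \ref{lem:dense}, the inequality
\[
|\langle fg,b\rangle_\Phi|\le\|\Lambda_b\|\,\|f\|_{F^p_{\phi,u}}\|g\|_{F^q_{\psi,v}}
\]
extends from $E_\phi\times E_\psi$ to $\ff^p_{\phi,u\kappa^N}\times\ff^q_{\psi,v\kappa^N}$. Given $h\in E_\Phi$, factor it by Theorem \ref{thm:factor} with the flat weights $u\kappa_R^{N+1}$ and $v\kappa_R^{N+1}$. The factors lie in the two spaces just named. Since $\kappa_R\ge1$, we get
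\[
|\langle h,b\rangle_\Phi|\le C_N\|\Lambda_b\|\,\|h\|_{F^r_{\Phi,\omega\kappa_R^{2N+2}}},
\]
with $C_N$ independent of $R$. Let $R\to\infty$. Lemma \ref{lem:dual} shows that $b\in B^r_{\Phi,\omega}$. We may therefore repeat the argument with $N=0$, and this gives $\|b\|_{B^r_{\Phi,\omega}}\lesssim\|\Lambda_b\|$ with a constant independent of $b$.

\subsection{Existence of the symbol}
Let $\Lambda$ be a bounded Hankel form, and let $J$ denote multiplication by the variable. Let $Y_N$ be the space of entire functions $T$ on $\C^2$ with
\[
|T(z,w)|=O\bigl(e^{\phi(z)+\psi(w)}\kappa(z)^{-N}\kappa(w)^{-N}\bigr).
\]
For large $N$ all the integrals below converge absolutely, by \eqref{eq:kernel}. For $T\in Y_N$ put
\[
I(T):=\iint T(z,w)\,\Lambda(K^\phi_z,K^\psi_w)\,e^{-2\phi(z)-2\psi(w)}\,d\nu(z)\,d\nu(w).
\]
Using \eqref{eq:rep} twice, we see that $I(f(z)g(w))=\Lambda(f,g)$ for $f\in F^\infty_{\phi,\kappa^N}$ and $g\in F^\infty_{\psi,\kappa^N}$.

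We compute $\Lambda(JT(\cdot,w),K_w^\psi)$ by \eqref{eq:rep} in two ways: with the functional $\Lambda(\cdot,K^\psi_w)$ on $\ff^p_{\phi,u}$, and with the functional $\Lambda(J\,\cdot,K^\psi_w)$ on $\ff^p_{\phi,u\kappa}$. Integration in $w$ then gives
\[
I(zT)=\iint T(z,w)\,\Lambda(JK^\phi_z,K^\psi_w)\,e^{-2\phi(z)-2\psi(w)}\,d\nu(z)\,d\nu(w).
\]
Likewise, $I(wT)$ is the same integral with $\Lambda(K^\phi_z,JK^\psi_w)$. Since $\Lambda$ is a Hankel form, $I((z-w)T)=0$.

Choose $k$ with $1/\rho\lesssim\kappa^k$. If $T\in Y_N$ vanishes on the diagonal, then $T/(z-w)\in Y_{N-k}$. Indeed, the bound is immediate for $z\notin\frac12D_w$, and it extends to $z\in\frac12D_w$ by the maximum principle for the local model at $w$. After increasing $N$, we conclude that $I(T)=0$ for all such $T$. Consequently
\[
L\Bigl(\sum f_jg_j\Bigr):=\sum\Lambda(f_j,g_j)\qquad(f_j\in F^\infty_{\phi,\kappa^N},\ g_j\in F^\infty_{\psi,\kappa^N})
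\]
is well defined on finite sums. By Proposition \ref{prop:pointwise}, $L$ is a bounded functional on all of $F^\infty_{\Phi,\kappa^{2N}}$. Lemma \ref{lem:dual} gives $b\in H_\Phi$ with $L=\langle\cdot,b\rangle_\Phi$ on $E_\Phi$, so $\Lambda=\Lambda_b$. By part (1), $b$ belongs to $B^r_{\Phi,\omega}$ and is unique. \qed

\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

In this section $[f]=|f|ue^{-\phi}$, $[g]=|g|ve^{-\psi}$ and $G:=|b|e^{-\Phi}/\omega$. Fix $M>0$. By \eqref{eq:kernel} and Proposition \ref{prop:pointwise}, for each $z$ we can write
\[
\frac{\rho(z)^{2-2/r}}{\omega(z)e^{\Phi(z)}}\,K^\Phi_z=f_{1,z}\,g_{1,z}+f_{2,z}\,g_{2,z},
\]
where, uniformly in $z$,
\begin{equation}\label{eq:test}
[f_{j,z}]\lesssim\rho(z)^{-2/p}\delta(z,\cdot)^{-M},\qquad[g_{j,z}]\lesssim\rho(z)^{-2/q}\delta(z,\cdot)^{-M}.
\end{equation}
For large $M$ these families are bounded in $\ff^p_{\phi,u}$ and $\ff^q_{\psi,v}$, and by \eqref{eq:delta} they tend to $0$ pointwise as $z\to\infty$. The reproducing formula gives
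\begin{equation}\label{eq:testb}
\rho(z)^{2-2/r}G(z)\le\sum_{j=1}^2|\Lambda_b(f_{j,z},g_{j,z})|.
\end{equation}

\subsection{Compactness}
Let $b_R:=b\,1_{\{|z|\le R\}}$. The form $\langle fg,b_R\rangle_\Phi$ is compact by Montel's theorem. If $r>1$, or if $b$ is in the little space, then $\|b-b_R\|_{B^r_{\Phi,\omega}}\to0$, and $\Lambda_b$ is compact by \eqref{eq:suff}.

Conversely, let $r\le1$ and let $\Lambda_b$ be compact. Fix $j$ and $z_n\to\infty$, and put $f_n=f_{j,z_n}$, $g_n=g_{j,z_n}$. For $f\in E_\phi$, $\Lambda_b(f,g_n)\to0$ by dominated convergence. Hence $L(g_n)\to0$ for every $L$ in the norm closure of $\{\Lambda_b(f,\cdot):f\in E_\phi\}$, uniformly on compact subsets of this closure. The functionals $\Lambda_b(f_n,\cdot)$ lie in such a subset, so $\Lambda_b(f_n,g_n)\to0$. Now apply \eqref{eq:testb}.

\subsection{Schatten classes: the upper estimate}
Let $p=q=2$ and $G\in L^s(\sigma)$. By Lemma \ref{lem:max}, $G$ tends to $0$ at infinity, so $\Lambda_b$ is compact.

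Suppose that $s\ge1$. Let $\{f_n\}$ and $\{g_n\}$ be orthonormal sequences such that the numbers $\Lambda_b(f_n,g_n)$ are the singular values. Since $\int[f_n][g_n]\,d\nu\le1$, H\"older's inequality gives $|\Lambda_b(f_n,g_n)|^s\le\int G^s[f_n][g_n]\,d\nu$. By Bessel's inequality and Lemma \ref{lem:max}, $\sum_n[f_n][g_n]\lesssim\rho^{-2}$. The estimate follows by summing in $n$.

Suppose that $s<1$, and let $G^*:=M_{5/s}G$. Split $\C$ into Borel sets $Q_\lambda\subset\frac14D_\lambda$, $\lambda\in\Gamma$. By Lemma \ref{lem:max} and Cauchy's estimates, the Taylor coefficients of the local models $\tilde f_\lambda$ and $\tilde g_\lambda$ are linear functionals of $f$ and $g$ of norm $\lesssim1/\rho(\lambda)$. Expanding both models, we write $\int_{Q_\lambda}fg\overline b\,e^{-2\Phi}d\nu$ as a sum, over $i,k\ge0$, of rank one forms of norm $\lesssim4^{-i-k}G^*(\lambda)$. As $\|\cdot\|^s_{\Sc_s}$ is subadditive, \eqref{eq:sum} and Lemma \ref{lem:max} give
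\[
\|\Lambda_b\|_{\Sc_s}^s\lesssim\sum_{\lambda\in\Gamma}G^*(\lambda)^s\lesssim\int_\C G^s\,d\sigma .
\]

\subsection{Schatten classes: the lower estimate}
Let $\Lambda_b\in\Sc_s$, and recall that $G$ is bounded. To work with finite quantities, fix $k$ with $\kappa^{-k}\in L^s(\sigma)$ and put
\[
t:=\kappa_R^{-k}\le1,\qquad I:=\int_\C(tG)^s\,d\sigma<\infty .
\]
By monotone convergence it suffices to prove $I\lesssim\|\Lambda_b\|^s_{\Sc_s}$ uniformly in $R$.

Let $N_0$ be an order of $t$ valid for all $R$. Put $N:=N_0+5/s$ and $G^*:=M_NG$, and take $M=2N+5$ in \eqref{eq:test}. Since $tG^*\le M_{5/s}(tG)$, \eqref{eq:sum} and Lemma \ref{lem:max} imply
\begin{equation}\label{eq:Gstar}
\sum_{\lambda\in\Gamma}t(\lambda)^sG^*(\lambda)^s\lesssim I .
\end{equation}
For $\lambda\in\Gamma$ choose $z_\lambda\in\frac14D_\lambda$ at which $G$ is at least half its supremum over that disc. For $j=1,2$ consider the matrix
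\[
A^j_{\lambda\mu}:=t(\lambda)\,\Lambda_b(f_{j,z_\lambda},g_{j,z_\mu})\qquad(\lambda,\mu\in\Gamma).
\]
By \eqref{eq:testb}, where now $r=1$,
\begin{equation}\label{eq:diag}
I\lesssim\sum_{j=1}^2\sum_{\lambda\in\Gamma}|A^j_{\lambda\lambda}|^s .
\end{equation}
By \eqref{eq:test}, the Cauchy--Schwarz inequality, \eqref{eq:sum} and \eqref{eq:int},
\[
\Bigl\|\sum_\lambda c_\lambda f_{j,z_\lambda}\Bigr\|^2_{F^2_{\phi,u}}\lesssim\sum_\lambda\frac{|c_\lambda|^2}{\rho(\lambda)^2}\int_\C\frac{d\nu(w)}{\delta(\lambda,w)^{M}}\lesssim\sum_\lambda|c_\lambda|^2,
\]
and the same holds for the $g_{j,z_\lambda}$. Hence $\|A^j\|_{\Sc_s}\lesssim\|\Lambda_b\|_{\Sc_s}$. For $s\ge1$ the $\Sc_s$ norm dominates the $\ell^s$ norm of the diagonal, and we are done.

For $s<1$ we separate the diagonal from the other entries, as in Luecking's work on Toeplitz operators \cite{Lue}. From $G(w)\le G^*(\lambda)\delta(\lambda,w)^N$, \eqref{eq:delta} and \eqref{eq:int},
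\[
|A^j_{\lambda\mu}|\lesssim\frac{t(\lambda)G^*(\lambda)}{\rho(\lambda)\rho(\mu)\,\delta(\lambda,\mu)^{N+2}}\int_\C\frac{d\nu(w)}{\delta(\lambda,w)^3}\lesssim\frac{t(\lambda)G^*(\lambda)}{\delta(\lambda,\mu)^{N+1}} .
\]
As $Ns\ge5$, \eqref{eq:sum} and \eqref{eq:Gstar} give
\[
\sum_{\delta(\lambda,\mu)>T}|A^j_{\lambda\mu}|^s\le CT^{-s}I\qquad(T\ge1).
\]
By \eqref{eq:sum}, each $\lambda$ has $O(T^5)$ points $\mu\in\Gamma$ with $\delta(\lambda,\mu)\le T$. So $\Gamma$ splits into $O(T^5)$ classes, in each of which distinct points satisfy $\delta>T$. On each class, write the diagonal of the corresponding submatrix as that submatrix minus its other entries, and use the subadditivity of $\|\cdot\|_{\Sc_s}^s$. Together with \eqref{eq:diag} this yields
\[
I\le CT^5\|\Lambda_b\|^s_{\Sc_s}+CT^{-s}I,
\]
with $C$ independent of $R$ and $T$. Choosing $CT^{-s}\le1/2$ completes the proof. \qed

\section{Proofs of Corollary \ref{cor:operators} and Proposition \ref{prop:growth}}\label{sec:operators}

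\begin{proof}[Proof of Corollary \ref{cor:operators}]
Take $\psi=\phi$ and $u=v=1$. By Lemma \ref{lem:dual}, the dual of $\ff^{q'}_\phi$ is $\overline{F^q_\phi}$. Under this identification $\hh_\beta$ is the operator associated with the form $\langle fg,\beta\rangle_\phi$ on $\ff^p_\phi\times\ff^{q'}_\phi$. For $b\in H_{2\phi}$, the operator associated with $\Lambda_b$ is $f\mapsto\overline{P_\phi(be^{-2\phi}\overline f)}$. By \eqref{eq:kernel} it maps $E_\phi$ into $\overline{E_\phi}$, so if it is bounded, its range lies in $\overline{\ff^q_\phi}$. It is therefore enough to identify the two forms, and then to apply Theorems \ref{thm:bounded} and \ref{thm:compact} with $1/r=1+1/p-1/q$.

In situation (a), $b\in H_{2\phi}$ by \eqref{eq:kernel}. Fubini's theorem gives $\langle h,\beta\rangle_\phi=\langle h,\beta e^{2\phi}\rangle_{2\phi}=\langle h,b\rangle_{2\phi}$ for $h\in E_{2\phi}$.

In situation (b), the polynomials lie in $E_\phi$, because $\phi$ is radial and $\Delta\phi$ has infinite mass. The Fej\'er means of the Taylor series of $f\in E_\phi$ converge to $f$ in every $\ff^\infty_{\phi,\kappa^N}$, since rotations act isometrically and strongly continuously on these spaces. Hence, if $\langle fg,\beta\rangle_\phi$ is bounded on polynomials, it extends to a bounded Hankel form. By Theorem \ref{thm:bounded} this form has a symbol, and testing on $(z^n,1)$ shows that the symbol is \eqref{eq:symbol}. Conversely, if \eqref{eq:symbol} defines a function $b\in H_{2\phi}$, then $\Lambda_b(f,g)=\langle fg,\beta\rangle_\phi$ for all polynomials $f,g$.
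\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Let
\[
a(y):=\frac12+\frac14\cos\frac{\pi y}{\log2},\qquad\tau(x):=\int_0^{\log x}a(y)\,dy=\frac12\log x+O(1).
\]
Then $\tau$ is an increasing bijection from $(0,\infty)$ onto $\R$, and its inverse $\xi$ satisfies $\xi'(t)\simeq\xi(t)\simeq e^{2t}$. Define
\[
\phi(z):=\frac12\int_{-\infty}^{\log|z|}\xi(t)\,dt,\qquad\text{so that}\qquad\Delta\phi=\frac{\xi'(\log|z|)}{2|z|^2}\simeq1 .
\]
The maximum $\Theta(x):=\max_t(xt-2\phi(e^t))$ is attained at $t=\tau(x)$, and $\Theta'=\tau$. The moments
\[
\mu(x):=\int_\C|z|^xe^{-2\phi}\,d\nu=2\pi\int_\R e^{(x+2)t-2\phi(e^t)}\,dt
\]
satisfy $\log\mu(x)=\Theta(x)+O(\log x)$ for $x\ge2$. Indeed, splitting the integral at $t=0$ gives $\mu(x)\lesssim e^{\Theta(x)}+e^{\Theta(x+3)}$. As $\phi(e^t)$ increases, the interval $[\tau(x)-1/x,\tau(x)]$ alone gives $\mu(x)\gtrsim e^{\Theta(x)}/x$.

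The $n$-th Taylor coefficient is a functional of norm $1/\mu(n)$ on $F^1_{2\phi}$, and $\langle\cdot,z^n\rangle_\phi$ is $\mu(2n)$ times this functional. By Corollary \ref{cor:operators} and Lemma \ref{lem:dual}, the norm of $\hh_{z^n}$ on $F^2_\phi$ is comparable to $\mu(2n)/\mu(n)$. Thus
\[
\log\|\hh_{z^n}\|=\Xi(n)+O(\log n),\qquad\Xi(x):=\Theta(2x)-\Theta(x).
\]
Now $x\,\Xi''(x)=2a(\log2x)-a(\log x)=\frac12-\frac34\cos(\pi\log_2x)$. This is at most $-1/5$ if $n=4^k$, $d=n/16$ and $|x-n|\le d$. For these $n$ and $d$ we obtain
\begin{equation}\label{eq:concave}
\frac{\|\hh_{z^{n+d}}\|\,\|\hh_{z^{n-d}}\|}{\|\hh_{z^n}\|^2}\le e^{-cn+O(\log n)}\longrightarrow0\qquad(k\to\infty),
\end{equation}
with $c>0$.

Suppose that the two sets in the statement coincide for some $W$. Since $\beta=\overline{\hh_\beta1}$, both $\|\hh_\beta\|$ and $\sup|\beta|/W$ are complete norms on this set for which point evaluations are continuous. By the closed graph theorem they are equivalent. But the sequence $\sup_z|z|^n/W(z)$ is logarithmically convex, which contradicts \eqref{eq:concave}.
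\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Suppose that the set of products is of the second category. We first deduce a uniform bound, and then contradict it with explicit polynomials. Category statements of this type are known for the Hardy and Bergman spaces of the ball \cite{Gow}.

\subsection{A uniform bound}
Let $\Pi_N:=\{fg:\|f\|_{F^p_\phi}\le N,\ \|g\|_{F^q_\phi}\le N\}$. By Montel's theorem and Fatou's lemma, $\Pi_N$ is closed under locally uniform convergence. So some $\Pi_N$ contains a ball of $\ff^r_{2\phi}$, with centre $h_0$ say. The isometries
\[
U_ah(z):=h(z-a)\,e^{2\alpha\overline az-\alpha|a|^2}
\]
of $\ff^r_{2\phi}$ preserve $\Pi_N$, as one sees by giving half of the exponent to each factor. If $h$ has small norm, then $h_0+U_ah\in\Pi_N$, and hence $U_{-a}h_0+h\in\Pi_N$. As $a\to\infty$, $U_{-a}h_0\to0$ locally uniformly, so $h\in\Pi_N$. By homogeneity and Lemma \ref{lem:max}, every polynomial $h$ has a factorization into entire functions
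\begin{equation}\label{eq:uniform}
h=fg,\qquad\|f\|_{F^\infty_\phi}\|g\|_{F^\infty_\phi}\le C\alpha^{1/r}\|h\|_{F^r_{2\phi}}.
\end{equation}
By dilation, this holds for all $\alpha>0$ with the same $C$.

\subsection{Polynomials with six peaks}
Let $c:=e^{-3}$, $\gamma:=3/(1+c)$ and
\[
V(z):=\log|z^6+c|-\gamma|z|^2 .
\]
We claim that $V$ attains its maximum exactly on the set $\Omega$ of sixth roots of unity, and that these maxima are nondegenerate. The derivative of $\log(x^3+c)-\gamma x$ is a positive function times $-(x-1)(x^2-cx-c)$. So the only local maxima on $[0,\infty)$ are $x=0$ and the nondegenerate one at $x=1$. The value at $0$ is $-3$, and the value at $1$ is larger. The claim now follows from $|z^6+c|^2=(|z|^6+c)^2-2c|z|^6(1-\cos(6\arg z))$.

For large $n$ take $\alpha=n\gamma$ and
\[
h(z):=(z^3-1)\,Q(z)^n,\qquad Q(z):=z^6+\e z^3+c,
\]
where $\e>0$ is determined by $(Q(1)/Q(-1))^n=\sqrt n$. Thus $\e\simeq(\log n)/n$. Put $V_n:=\log|Q|-\gamma|z|^2$ and $A:=e^{nV_n(-1)}$. Then $|h|e^{-2\phi}=|z^3-1|e^{nV_n}$. For $\zeta\in\Omega$, $e^{nV_n(\zeta)}$ equals $A$ if $\zeta^3=-1$, and $\sqrt n\,A$ if $\zeta^3=1$. From now on constants do not depend on $n$.

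On a fixed neighbourhood of $\zeta\in\Omega$ we have $|\nabla(V_n-V)|\lesssim\e$. Since $n\e^2\to0$, there
\[
-C-Cn|z-\zeta|^2\le n\bigl(V_n(z)-V_n(\zeta)\bigr)\le C-n|z-\zeta|^2/C,
\]
and so $|h|e^{-2\phi}\lesssim A(1+\sqrt n\,|z-\zeta|)e^{-n|z-\zeta|^2/C}$. Outside these six neighbourhoods, $V_n(z)\le V_n(-1)-(1+|z|^2)/C$. With $y:=1+n^{-1/2}$, it follows that
\[
\alpha^{1/r}\|h\|_{F^r_{2\phi}}\lesssim A,\qquad|h|e^{-2\phi}\simeq A\quad\text{on }y\Omega .
\]
Factor $h$ as in \eqref{eq:uniform}, normalized by $\|f\|_{F^\infty_\phi}=1$. Then $\|g\|_{F^\infty_\phi}\lesssim A$, and therefore
\begin{equation}\label{eq:peaks}
|f|e^{-\phi}\le1\quad\text{on }\C,\qquad|f|e^{-\phi}\simeq1\quad\text{on }y\Omega .
\end{equation}

By Hadamard's theorem, $f=e^S\prod_i(z-a_i)$, where $S$ is a polynomial of degree at most $2$ and the product divides $h$. Hence
\[
\prod_{\zeta^3=1}f(\zeta z)=e^{3S(0)}\prod_i(z^3-a_i^3).
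\]
Each $a_i^3$ is either $1$ or one of the two complex conjugate roots of $w^2+\e w+c$. In the second case $|t^3-a_i^3|=Q(t)^{1/2}$ for real $t$. So there are $C_n>0$, $k_n\in\{0,1,2,3\}$ and $\theta_n\in[0,3]$ such that
\[
F(t):=\prod_{\zeta^3=1}|f(\zeta t)|e^{-\phi(\zeta t)}=C_n\,|t^3-1|^{k_n}\,Q(t)^{n\theta_n}\,e^{-3n\gamma t^2/2}\qquad(t\in\R).
\]
By \eqref{eq:peaks}, $F\le1$ and $F(y)\simeq F(-y)\simeq1$. Since $(Q(y)/Q(-y))^n\simeq\sqrt n$,
\[
1\simeq\frac{F(y)}{F(-y)}\simeq n^{(\theta_n-k_n)/2}.
\]
Thus, along a subsequence, $\theta_n$ converges to an integer $k$. Fix $t<0$, take logarithms in $F(t)\lesssim F(-y)$, divide by $n$ and pass to the limit. We find that
\[
k\log(t^6+c)-\tfrac32\gamma t^2
\]
attains its maximum over $t<0$ at $t=-1$. Its derivative vanishes there, so $6k/(1+c)=3\gamma$, that is, $k=3/2$. This contradiction proves the theorem. \qed

\begin{thebibliography}{99}

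\bibitem{Bang}
Bang, T. \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. {\bf 2} (1951), 990--993.

\bibitem{BH}
Bommier-Hato, H. \emph{Small Hankel operators on vector valued generalized Fock spaces}, arXiv:2004.03820.

\bibitem{CFP}
Cascante, C., F\`abrega, J. and Pascuas, D. \emph{Hankel bilinear forms on generalized Fock--Sobolev spaces on $\C^n$}, Ann. Acad. Sci. Fenn. Math. {\bf 45} (2020), 841--862.

\bibitem{CFPP}
Cascante, C., F\`abrega, J., Pascuas, D. and Pel\'aez, J.A. \emph{Small Hankel operators on generalized Fock spaces}, arXiv:1712.05250.

\bibitem{Chr}
Christ, M. \emph{On the $\db$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. {\bf 1} (1991), 193--230.

\bibitem{Gow}
Gowda, M.S. \emph{Nonfactorization theorems in weighted Bergman and Hardy spaces on the unit ball of $\C^n$ $(n>1)$}, Trans. Amer. Math. Soc. {\bf 277} (1983), 203--212.

\bibitem{Hoe}
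H\"ormander, L. \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. {\bf 73} (1967), 943--949.

\bibitem{Hor}
Horowitz, C. \emph{Factorization theorems for functions in the Bergman spaces}, Duke Math. J. {\bf 44} (1977), 201--213.

\bibitem{JPR}
Janson, S., Peetre, J. and Rochberg, R. \emph{Hankel forms and the Fock space}, Rev. Mat. Iberoamericana {\bf 3} (1987), 61--138.

\bibitem{Lue}
Luecking, D.H. \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. {\bf 73} (1987), 345--368.

\bibitem{MMO}
Marco, N., Massaneda, X. and Ortega-Cerd\`a, J. \emph{Interpolating and sampling sequences for entire functions}, Geom. Funct. Anal. {\bf 13} (2003), 862--914.

\bibitem{MO}
Marzo, J. and Ortega-Cerd\`a, J. \emph{Pointwise estimates for the Bergman kernel of the weighted Fock space}, J. Geom. Anal. {\bf 19} (2009), 890--910.

\bibitem{Naz}
Nazarov, F.L. \emph{The Bang solution of the coefficient problem}, St. Petersburg Math. J. {\bf 9} (1998), 407--419.

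\bibitem{WH}
Wang, E. and Hu, Z. \emph{Small Hankel operators between Fock spaces}, Complex Var. Elliptic Equ. {\bf 64} (2019), 409--419.

\end{thebibliography}
\end{document}
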